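\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\WA}{\mathbb A}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathfrak D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
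\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Critical Knudsen number and fluid limit for granular hard spheres]{The critical Knudsen number and the fluid dynamic limit for granular hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the freely cooling Boltzmann equation for inelastic hard spheres on the torus, with restitution coefficient $\alpha$ and Knudsen number $\e$. Alonso, Lods and Tristani proved stability of the homogeneous cooling state, and weak convergence to a forced Navier--Stokes--Fourier system, when both $(1-\alpha)/\e^2$ and the initial fluctuation are small. We determine the exact range of these two statements. For $\alpha$ close to $1$ there is a critical Knudsen number $\e_c(\alpha)\sim\sqrt{(1-\alpha)/\nu}$, where $\nu$ is the viscosity. The cooling state is exponentially stable for $\e>\e_c$ and nonlinearly unstable for $\e<\e_c$. The fluid limit holds whenever $(1-\alpha)/\e^2$ has a finite limit, for fluctuations of any size and on the whole lifespan of the fluid solution, and it fails when this ratio tends to infinity. The convergence is strong once acoustic waves are taken into account, and it has the optimal rate $\e$ for well-prepared data. We also prove that, for every $\alpha\in(0,1)$, cooling states are nonlinearly unstable at small Knudsen number.
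\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A granular gas loses energy at each collision. Left to itself it can cool down uniformly in space, along a self-similar solution called the \emph{homogeneous cooling state}. Physicists have long predicted that this state survives only in small containers, and that vortices and clusters form in large ones \cite{GZ,McN,BDKS}. A hydrodynamic limit is a limit of large containers, so it has to be reconciled with this instability.

Alonso, Lods and Tristani \cite{ALT} obtained the first derivation of a Navier--Stokes system from the inelastic Boltzmann equation by working well inside the stable region. In this paper we locate the boundary of that region for the kinetic equation itself, and we show that the fluid limit is valid on both sides of it.

\subsection{The Boltzmann equation for granular gases}
Let $d\ge2$ and let $\T^d=(\R/2\pi\Z)^d$ carry its normalized measure. For a restitution coefficient $\alpha\in(0,1]$ we write
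\[\eta:=1-\alpha.\]
Two particles with velocities $v,v_*$ and relative velocity $w=v-v_*$ leave a collision with velocities
\[
v'=v+\tfrac{1+\alpha}4(|w|\sigma-w),\qquad v_*'=v_*-\tfrac{1+\alpha}4(|w|\sigma-w),\qquad\sigma\in\mathbb S^{d-1}.
\]
The collision operator is the symmetric bilinear map defined by
\[
\int\Q_\alpha(f,g)\psi\dd v=\frac12\iiint f(v)g(v_*)\,|w|\,b(\hat w\cdot\sigma)\,\Delta\psi\dd\sigma\dd v_*\dd v,
\]
where $\hat w=w/|w|$ and $\Delta\psi=\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)$. We assume only that $b\ge0$ and
\[0<\|b\|:=\int_{\mathbb S^{d-1}}b(\hat w\cdot\sigma)\dd\sigma<\infty.\]
This covers physical hard spheres in every dimension. Collisions preserve mass and momentum, whereas
\begin{equation}\label{eq:energy}
\int\Q_\alpha(f,g)|v|^2\dd v=-\frac{1-\alpha^2}{4}\,\gamma_b\,I(f,g),\qquad I(f,g):=\iint f(v)g(v_*)|w|^3\dd v\dd v_*,
\end{equation}
with $\gamma_b=\frac12\int(1-\hat w\cdot\sigma)\,b\dd\sigma$.

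\subsection{Navier--Stokes scaling and homogeneous cooling state}
With Knudsen number $\e>0$, the equation is $\e^2\partial_tF+\e v\cdot\nabla_xF=\Q_\alpha(F,F)$. For $\alpha<1$ put
\[\lambda:=\frac{1-\alpha}{\e^2}.\]
As in \cite{ALT}, the substitution $F(t,x,v)=(1+\lambda t)^df\big(\lambda^{-1}\log(1+\lambda t),x,(1+\lambda t)v\big)$ leads to
\begin{equation}\label{eq:BE}
\e^2\partial_tf+\e\,v\cdot\nabla_xf+\eta\,\nabla_v\cdot(vf)=\Q_\alpha(f,f),\qquad f(0)=f_\ini.
\end{equation}
A homogeneous cooling state is a steady solution $G(v)\geq 0$ of unit mass. Such states were constructed, and studied near $\alpha=1$, by Mischler and Mouhot \cite{MM2,MM3}.

Let $\M$ be the standard Gaussian. If $f$ solves \eqref{eq:BE} with parameters $(b,\e)$, then $s^df(t/s^2,x,sv)$ solves it with parameters $(sb,s\e)$. We use this change of units to impose
\begin{equation}\label{eq:norm}
\gamma_b\,I(\M,\M)=4d.
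\end{equation}
In the notation of \cite{ALT} this means $\vartheta_1=1$. For $\alpha$ close to $1$ there is then exactly one cooling state $G_\alpha$ near $\M$, and $G_\alpha=\M+O(\eta)$. We reprove this for our class of kernels (Proposition \ref{prop:G} and Section \ref{sec:stab}).

Suppose that $\lambda\to\lambda_0$ as $\e\to0$, and write $f=G_\alpha+\e h_\e$. The main theorems of \cite{ALT} (see also \cite{ALT2}) assume that \emph{$\lambda_0$ and $h_\e(0)$ are both small enough}. They state that $h_\e$ is global and decays exponentially, and that it converges in a weak sense to a solution of a forced Navier--Stokes--Fourier system. Three questions remain.
\begin{enumerate}[\bf(Q1)]
\item For which pairs $(\alpha,\e)$ is $G_\alpha$ stable?
\item For which $\lambda_0$ and which initial data does the fluid limit hold?
\item Is the convergence strong, and at what rate?
\end{enumerate}

\subsection{Main results}
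Fix $q\ge3$, and let $X=L^1(\jp v^q\dd v)$ and $X_1=L^1(\jp v^{q+1}\dd v)$. For $h=\sum_{k\in\Z^d}\hat h_k(v)e^{ik\cdot x}$ set
\[
\|h\|_\E=\sum_k\|\hat h_k\|_X,\qquad\|h\|_{\E_1}=\sum_k\|\hat h_k\|_{X_1}.
\]
Let $\E^\circ$ be the space of real $h\in\E$ with zero total mass and momentum. The space $\E$ contains the spaces $\mathbb W^{k,1}_v\mathbb W^{m,2}_x(\jp v^q)$, $m>d$, used in \cite{ALT}. A \emph{solution} on $[0,T]$ is a distributional solution in $C([0,T];\E)\cap L^1(0,T;\E_1)$. We call a cooling state $G$ \emph{unstable} if there are $\delta_0>0$ and nonnegative solutions $f_n$ on intervals $[0,t_n]$ such that
\[
f_n(0)-G\to0\ \text{ in }\E^\circ,\qquad\|f_n(t_n)-G\|_\E\ge\delta_0.
\]

Let $L=2\Q_1(\M,\cdot)$. Its kernel $\N$ consists of the functions $(\rho+u\cdot v+\theta\frac{|v|^2-d}2)\M$, which we identify with triples $(\rho,u,\theta)$. Let $Ph$ be the element of $\N$ with the same mass, momentum and energy as $h$, and let $P^\perp=\mathrm{Id}-P$. With $\Phi=v\otimes v-\frac{|v|^2}d\mathrm{Id}$ and $\Theta=\frac12(|v|^2-d-2)v$, the viscosity and the heat diffusivity are
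\[
\nu=-\int\Phi_{12}\,L^{-1}(\Phi_{12}\M)\dd v,\qquad\kappa=-\frac2{d+2}\int\Theta_1\,L^{-1}(\Theta_1\M)\dd v.
\]
Our first theorem answers {\bf(Q1)} for all Knudsen numbers.

\begin{theo}[Critical Knudsen number]\label{theo:crit}
There are $\alpha_0<1$ and $c,C>0$, depending only on $d,b,q$, such that each $\alpha\in(\alpha_0,1)$ admits a number $\e_c=\e_c(\alpha)>0$ with
\[\nu\,\e_c^2=(1-\alpha)+O\big((1-\alpha)^2\big)\]
and the following properties.
\begin{enumerate}[\rm(a)]
\item Let $\e>\e_c$. If $f_\ini-G_\alpha\in\E^\circ$ and $\|f_\ini-G_\alpha\|_\E\le c\min(\e-\e_c,1)$, then \eqref{eq:BE} has a unique global solution, which is nonnegative if $f_\ini$ is, and
\begin{equation}\label{eq:decay}
\|f(t)-G_\alpha\|_\E\le Ce^{-\gamma t}\|f_\ini-G_\alpha\|_\E,\qquad t\ge0.
\end{equation}
The rate $\gamma>0$ is exactly the spectral gap of the linearized operator on $\E^\circ$. For small $\e$ it satisfies $\gamma=\min(\lambda,\nu-\lambda)+O(\e^2)$.
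\item If $\e=\e_c$, the linearized equation has a nonzero steady solution in $\E^\circ$, and \eqref{eq:decay} fails for every $\gamma>0$.
\item If $\e<\e_c$, then $G_\alpha$ is unstable.
\end{enumerate}
\end{theo}

Thus the hypothesis ``$\lambda_0$ small'' in the stability theorem of \cite{ALT} can be replaced by $\lambda_0<\nu$, and the constant $\nu$ is optimal. For hard spheres in dimension three, $\frac5{12}\le\nu\le\frac{64}{45\pi}<0.453$ (Appendix \ref{app:transport}).

We turn to {\bf(Q2)} and {\bf(Q3)}. The limit system is
\begin{equation}\label{eq:NSF}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+\lambda_0u,\qquad\operatorname{div}u=0,\\
&\partial_t\vartheta+u\cdot\nabla\vartheta=\kappa\Delta\vartheta+\tfrac d{d+2}\lambda_0\vartheta.
\end{aligned}\right.
\end{equation}
Given $h_\ini\in\E^\circ$, write $Ph_\ini=(\rho_0,u_0,\theta_0)$ and let $\bar\theta_0$ be the mean of $\theta_0$. We solve \eqref{eq:NSF} with
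\[
u(0)=\mathbb Pu_0,\qquad\vartheta(0)=\frac{d(\theta_0-\bar\theta_0)-2\rho_0}{d+2},
\]
where $\mathbb P$ is the Leray projector. Let $\WA$ be the algebra of absolutely convergent Fourier series. Let $T^*\in(0,\infty]$ be the maximal time of existence of $u$ in $C([0,T^*);\WA)$; it is also the time up to which $u$ is smooth. We set
\[\bm h(t)=\big(-\vartheta(t),\;u(t),\;\vartheta(t)+e^{-\lambda_0t}\bar\theta_0\big).\]
The datum is \emph{well prepared} if $\operatorname{div}u_0=0$ and $\nabla(\rho_0+\theta_0)=0$. Finally, $\mathscr S(s)=\exp(-s\,Pv\cdot\nabla_xP)$ is the acoustic group.

\begin{theo}[Hydrodynamic limit]\label{theo:hydro}
Let $\alpha=\alpha(\e)<1$ with $\lambda\to\lambda_0\in[0,\infty)$ as $\e\to0$. Let $f_\ini=G_\alpha+\e h^\e_\ini$, where $h^\e_\ini\to h_\ini$ in $\E^\circ$, and let $T<T^*$.
\begin{enumerate}[\rm(a)]
\item For $\e$ small enough, \eqref{eq:BE} has a unique solution $G_\alpha+\e h_\e$ on $[0,T]$, which is nonnegative if $f_\ini$ is. Uniformly in $t\in[0,T]$,
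\begin{equation}\label{eq:conv}
\big\|h_\e(t)-\bm h(t)-\mathscr S(t/\e)a(t)\big\|_\E\le Ce^{-ct/\e^2}\|P^\perp h_\ini\|_\E+o(1).
\end{equation}
The acoustic profile $a\in C([0,T^*);\WA)$ is independent of $\e$ and is given by Proposition \ref{prop:avg}. It vanishes if $h_\ini$ is well prepared.
\item If $h_\ini$ is well prepared and $\nabla_xh_\ini\in\E$, the term $o(1)$ is at most
\[C\big(\e+|\lambda-\lambda_0|+\|h^\e_\ini-h_\ini\|_\E\big).\]
The rate $\e$ cannot be improved.
\item Assume that $\lambda_0<\nu$, that $T^*=\infty$ and $u\in L^2(\R_+;\WA)$, and that $\bar\theta_0=0$ if $\lambda_0=0$. Then for small $\e$ the solution is global, $\|h_\e(t)\|_\E\le Ce^{-\gamma t}$, and \eqref{eq:conv} holds uniformly in $t\ge0$.
\end{enumerate}
The constants may depend on $h_\ini$, $\lambda_0$ and $T$, but not on $\e$. If $d=2$, then $T^*=\infty$ for all data and all $\lambda_0$, and the condition on $u$ in {\rm(c)} holds whenever $\lambda_0<\nu$.
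\end{theo}

The oscillating term in \eqref{eq:conv} tends to zero weakly in time, so $h_\e\rightharpoonup\bm h$, as in \cite{ALT}. Our last theorem shows that $[0,\infty)$ is the whole range of $\lambda_0$, and that the instability is not restricted to nearly elastic gases.

\begin{theo}[Beyond the nearly elastic scaling]\label{theo:beyond}\
\begin{enumerate}[\rm(a)]
\item Suppose that $\alpha\to1$ and $\lambda\to\infty$, and that $h^\e_\ini\to h_\ini$ in $\E^\circ$ with $\mathbb Pu_0\ne0$. There is $c_0>0$ such that, for every $N>0$, the solution exists up to time $N/\lambda$ for small $\e$, and
\[\liminf_{\e\to0}\|h_\e(N/\lambda)\|_\E\ge c_0e^N.\]
In particular the fluctuations are bounded on no interval $[0,T]$.
\item Let $\alpha\in(0,1)$ be arbitrary and let $G\in X_1$ be any homogeneous cooling state. Then $G$ is unstable for all sufficiently small $\e$.
\end{enumerate}
\end{theo}

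\begin{nb}
The norm of $\E$ is weaker than that of \cite{ALT}, in the conclusions as well as in the hypotheses. We do not decide whether $G_\alpha$ is stable in a non-exponential sense at $\e=\e_c$, and we do not describe the dynamics after the instability saturates. For $\alpha$ far from $1$ we prove only instability.
\end{nb}

\begin{nb}
In \cite{ALT} the forcing in the temperature equation is expressed through a constant $\bar c$. Under \eqref{eq:norm}, the value of $\bar c$ given in the arXiv version yields twice the coefficient in \eqref{eq:NSF}. The reason is that the energy balance there is tested against $|v|^2/2$, while its collision term is defined with $|v|^2$.
\end{nb}

\subsection{Earlier work}
The instability of the cooling state was found by Goldhirsch and Zanetti \cite{GZ} and McNamara \cite{McN}, using fluid models and simulations. The critical size was computed by a Chapman--Enskog expansion in \cite{BDKS}, and the hydrodynamic modes of the kinetic operator were computed formally in \cite{DB}. These works predict the threshold of Theorem \ref{theo:crit}. We know of no previous proof of that threshold, or of instability, for the Boltzmann equation. Besides \cite{ALT}, the closest rigorous results are those of \cite{MM3}, on homogeneous solutions, and of Tristani \cite{Tr} and Rey \cite{Rey}, on gases heated by a diffusive bath.

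For elastic collisions, the spectral approach to the Navier--Stokes limit goes back to Ellis and Pinsky \cite{EP} and Bardos and Ukai \cite{BU}. Polynomial weights are treated in \cite{GMM,BMM}. Gallagher and Tristani \cite{GT} removed the smallness of the data by constructing the kinetic solution around the fluid one, and we use this idea in Section \ref{sec:hydro}. Gervais and Lods \cite{GL} developed a general theory along these lines, for collisions that conserve energy.

We borrow several other tools. The splitting into a dissipative and a regularizing part is in the spirit of \cite{GMM}. The Wiener algebra was used for kinetic equations in \cite{DLSS}. Acoustic waves are filtered by Schochet's method \cite{Sch}, and the regularity of the averaged system follows the ideas of \cite{Mas,Dan,JL}. The passage from linear to nonlinear instability adapts the dominant-growth argument of Guo and Strauss \cite{GS}.

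\subsection{Notations and definitions}
We write $\|f\|_s$ for the norm of $L^1(\jp v^s\dd v)$ and $X^\perp=X\cap\ker P$. The space $\mathcal W$ has norm $\|f\|_{q+2}+\|\nabla f\|_{q+2}$, and $\WA^s$ has norm $\sum_k\jp k^s|\hat m_k|$. On $\N$ we use the norm of $L^2(\M^{-1}\dd v)$, that is $|(\rho,u,\theta)|^2=|\rho|^2+|u|^2+\frac d2|\theta|^2$. The letters $c,C$ and the symbols $\lesssim$, $O(\cdot)$ involve constants independent of $\e$, of the frequency, and of $\alpha$ near $1$, unless we say otherwise.

The \emph{kinetic time} is $\tau=t/\e^2$. For a function $g$ of $\tau$ and an integer $n\geq0$ we set
\[
[g]_n=\sup_{\tau\in[n,n+1]}\|g(\tau)\|_X+\int_n^{n+1}\|g(\tau)\|_{X_1}\dd\tau,
\]
where $[n,n+1]$ is intersected with the domain of $g$. If $g$ depends on $x$, we replace $X,X_1$ by $\E,\E_1$.

\subsection{Strategy of the proof}
The main obstacle is that the drift $\eta\nabla_v\cdot(vf)$ and the difference $\Q_\alpha-\Q_1$ are not small perturbations of the elastic operator in $L^1$. We never treat them as such. For each frequency $\xi$, we write the linearized operator as a dissipative operator, which contains the drift, plus an operator of \emph{finite rank}. Decay is then governed by a finite system of Volterra equations. Its kernel is continuous in $(\alpha,\xi)$ and vanishes as $|\xi|\to\infty$, so it is enough to check the elastic case.

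At low frequency we decouple the $d+2$ fluid modes exactly. This gives the eigenvalues with errors that are uniform in $(\alpha,\xi)$, and hence the threshold. In the norms $[\,\cdot\,]_n$, the nonlinear equation becomes a discrete convolution inequality with a kernel of heat type. All three theorems follow from this inequality with different weights in $n$.

\subsection{Organization of the paper}
Section \ref{sec:coll} concerns the collision operator, Section \ref{sec:lin} the linear theory and Section \ref{sec:non} the nonlinear estimates. Theorems \ref{theo:crit} and \ref{theo:beyond}(b) are proved in Section \ref{sec:cauchy}, and Theorems \ref{theo:hydro} and \ref{theo:beyond}(a) in Section \ref{sec:hydro}. Appendix \ref{app:transport} compares the transport coefficients and Appendix \ref{app:avg} solves the averaged system.

\section{Preliminary results about the collision operator}\label{sec:coll}

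\subsection{Estimates on the collision operator}
Since $|v'|^2+|v_*'|^2\le|v|^2+|v_*|^2$, we have the standard bound
\begin{equation}\label{eq:bil}
\|\Q_\alpha(f,g)\|_s\le C_s\big(\|f\|_{s+1}\|g\|_s+\|f\|_s\|g\|_{s+1}\big),\qquad s\ge1.
\end{equation}
By \eqref{eq:energy} and $q\ge3$, we also have $|P\Q_\alpha(f,g)|\lesssim\eta\|f\|_X\|g\|_X$. The next lemma is a variant of estimates in \cite{MM3,ALT}.

\begin{lem}\label{lem:lip}
$\|\Q_\alpha(f,g)-\Q_1(f,g)\|_X\lesssim\eta\,\|f\|_{\mathcal W}\|g\|_{\mathcal W}$.
\end{lem}
\begin{proof}
The loss terms do not depend on $\alpha$, and by symmetry it suffices to treat the term containing $\psi(v')$. Let $s=2/(1+\alpha)\in[1,2]$. The substitution $w\mapsto sw$ turns this term into
\[
\frac12\iiint f(v)\,s^{d+1}g(v-sw)\,|w|\,b\;\psi\big(v+\tfrac12(|w|\sigma-w)\big)\dd\sigma\dd w\dd v.
\]
If $|\psi|\le\jp\cdot^q$, its derivative in $s$ is $O\big(\|f\|_{q+2}\|g\|_{\mathcal W}\big)$. Since $s-1\le\eta$, the lemma follows.
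\end{proof}

For a probability density $G\in X_1$ write
\[
2\Q_\alpha(G,h)=-\Sigma h+K_\alpha h,\qquad K_\alpha h=\int h(v)\,\sK_\alpha[v]\dd v.
\]
Here $\Sigma(v)=\|b\|\int G(v_*)|v-v_*|\dd v_*$ is continuous and comparable to $\jp v$, and $\sK_\alpha[v]$ is the measure
\[
\psi\longmapsto\iint G(v_*)|w|\,b\,\big(\psi(v')+\psi(v_*')-\psi(v_*)\big)\dd\sigma\dd v_*.
\]

\begin{lem}\label{lem:kernel}
The map $(\alpha,v)\mapsto\sK_\alpha[v]$ is continuous from $[0,1]\times\R^d$ to $X$, and
\[
\limsup_{|v|\to\infty}\ \sup_{\alpha\in[0,1]}\ \frac{\|\sK_\alpha[v]\|_X}{\Sigma(v)\jp v^q}<1.
\]
\end{lem}
\begin{proof}
The measure $\sK_\alpha[v]$ is bilinear in $(b,G)$, and its weighted total variation is at most $C\|b\|\|G\|_{X_1}\jp v^{q+1}$. To prove continuity we may therefore take $b\in C_c(-1,1)$ and $G\in C_c(\R^d)$, and insert a continuous cutoff that vanishes near $w=0$. With $\beta=\frac{1+\alpha}4\in[\frac14,\frac12]$,
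\[
v'=v+\beta(|w|\sigma-w),\qquad v_*'=v-(1-\beta)w-\beta|w|\sigma.
\]
As functions of $w\in\R^d\setminus\R\sigma$, these maps are dilations in the directions orthogonal to $\sigma$, and their $\sigma$-components have a negative derivative along $\sigma$. So they are diffeomorphisms onto their images, and they depend smoothly on the parameters. The change of variables formula shows that $\sK_\alpha[v]$ is a function, continuous in $(\alpha,v)$ with values in $X$.

For the second claim, bound the three terms of $\sK_\alpha[v]$ separately and divide by $\Sigma(v)\jp v^q$. By dominated convergence this bound tends, uniformly in $\beta$, to
\[
\|b\|^{-1}\int b(e\cdot\sigma)\big(|e+\beta(\sigma-e)|^q+|\beta(\sigma-e)|^q\big)\dd\sigma,\qquad|e|=1.
\]
The two squared lengths add up to at most $1$, and both are positive for almost every $\sigma$. As $q>2$, the limit is smaller than $1$. It is continuous in $\beta$, which concludes the proof.
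\end{proof}

\subsection{The elastic linearized operator}
Let $H_1=L^2(\jp v\M^{-1}\dd v)$, which embeds in every $L^1(\jp v^s\dd v)$. For elastic collisions and real $\phi,\psi$ put
\[
\DD_p(\phi,\psi)=\frac14\iiint\M(v)\M(v_*)|w|^p\,b\;\Delta\phi\,\Delta\psi\dd\sigma\dd v_*\dd v,\qquad\DD_p(\phi)=\DD_p(\phi,\phi).
\]
Then $-\int\psi\,L(\phi\M)\dd v=\DD_1(\phi,\psi)$, and this form is bounded on $H_1$. For constant $b$, the coercivity estimate
\begin{equation}\label{eq:coer}
\DD_1(h/\M)\ge c\,\|P^\perp h\|_{H_1}^2,\qquad h\in H_1,
\end{equation}
is classical in all dimensions $d\ge2$; see \cite{Mou}. It extends to our kernels as follows. Fix $V=\frac12(v+v_*)$ and $r=|w|$. The angular part of $\DD_1(\phi)$ is $\iint b(\omega\cdot\sigma)|F(\omega)-F(\sigma)|^2\dd\omega\dd\sigma$, where $F(\omega)=\phi(V+\frac r2\omega)+\phi(V-\frac r2\omega)$. Convolution with $b$ is a compact self-adjoint operator on $L^2(\mathbb S^{d-1})$. On spherical harmonics of degree $\ell\ge1$ its eigenvalue is strictly less than $\|b\|$, by the Funk--Hecke formula. Hence the angular form dominates a multiple of the form with constant $b$.

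\begin{lem}\label{lem:solv}
Let $\Re z\ge0$ and $\phi\in H_1$. The equation $(z-L+P)h=\phi$ has a solution in $H_1$. If $\xi\in\R^d\setminus\{0\}$, so does $(z-L+i\xi\cdot v)h=\phi$.
\end{lem}
\begin{proof}
By \eqref{eq:coer} and the Lax--Milgram theorem, $z-L+P+i\xi\cdot v$ is an isomorphism of $H_1$ onto its dual for every $\xi$. Since $P$ has finite rank, it remains to show that $z-L+i\xi\cdot v$ is injective when $\xi\ne0$. If $h$ is in its kernel, then testing against $h$ and taking real parts gives $h\in\N$. So $(z+i\xi\cdot v)h=0$, and $h=0$.
\end{proof}

\subsection{The macroscopic operators}
For $m=(\rho,u,\theta)$ and $m'=(\rho',u',\theta')$ in $\N$ define
\begin{align*}
\sA(\xi)m&=P(\xi\cdot v)m=\big(\xi\cdot u,\ (\rho+\theta)\xi,\ \tfrac2d\,\xi\cdot u\big),\qquad\quad\sC m=(0,\ u,\ -2\rho-\theta),\\
\sD(\xi)m&=-P(\xi\cdot v)L^{-1}P^\perp(\xi\cdot v)m,\qquad\quad\sF_\xi(m,m')=iP(\xi\cdot v)L^{-1}\Q_1(m,m').
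\end{align*}
Expand $\Q_1(\M e^{s\phi},\M e^{s\phi})=0$ to second order in $s$, with $\phi$ a collision invariant. This gives
\begin{equation}\label{eq:LQ}
L^{-1}\Q_1(m,m')=-\tfrac12P^\perp(mm'/\M).
\end{equation}
Computing Gaussian moments, we find
\begin{equation}\label{eq:F}
\sF_\xi(m,m')=-i\Big(0,\ \big[\tfrac12(u\otimes u'+u'\otimes u)-\tfrac1d(u\cdot u')\,\mathrm{Id}\big]\xi,\ \tfrac{d+2}{2d}(\theta u'+\theta'u)\cdot\xi\Big).
\end{equation}
For $\xi\ne0$, the space $\N$ is the orthogonal sum of the four subspaces in the table below, where $c_s^2=\frac{d+2}d$. Their orthogonal projectors $\pi_j=\pi_j(\xi)$ satisfy
\[
\sA(\xi)\pi_j=\mathsf a_j|\xi|\pi_j,\qquad\pi_j\sC\pi_j=\mathsf c_j\pi_j,\qquad\pi_j\sD(\xi)\pi_j=\mathsf d_j|\xi|^2\pi_j,
\]
with the following values:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
j&\text{spanned by}&\mathsf a_j&\mathsf c_j&\mathsf d_j\\\hline
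\text{shear}&(0,u,0),\ u\perp\xi&0&1&\nu\\
\text{heat}&(-1,0,1)&0&\frac d{d+2}&\kappa\\
\pm&(1,\pm c_s\hat\xi,\frac2d)&\pm c_s&-\frac d{2(d+2)}&\Gamma:=\frac{d-1}d\nu+\frac1d\kappa
\end{array}
\]
The last column follows from $P^\perp(\xi\cdot v)m=(\xi\cdot\Phi u+\theta\,\xi\cdot\Theta)\M$ and isotropy, which gives in particular $-\int\Phi_{11}L^{-1}(\Phi_{11}\M)=\frac{2(d-1)}d\nu$. The next lemma, proved in Appendix \ref{app:transport}, ensures that the shear modes are the first to become unstable.

\begin{lem}\label{lem:prandtl}
For every admissible $b$ one has $0<\nu<\kappa$, and hence $\Gamma>\nu$.
\end{lem}

\section{Linear theory in the weakly inelastic regime}\label{sec:lin}

\subsection{Decomposition of the linearized operator}
For $G\in X_1$ we study the operators
\[
\G^G_{\alpha,\xi}h=2\Q_\alpha(G,h)-\eta\nabla\cdot(vh)-i(\xi\cdot v)h
\]
on $X$, with domain $\{h\in X_1:\eta\nabla\cdot(vh)\in X\}$. The semigroup generated by an operator $\G$ is denoted $S_\G$.

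\begin{defi}
An operator $\G$ on $X$, or on $X^\perp$, is \emph{damped with constant $C_0$} if it generates a $C_0$-semigroup and
\[
\sup_{\tau\ge0}\|S_\G(\tau)h\|_X+\int_0^\infty\|S_\G(\tau)h\|_{X_1}\dd\tau\le C_0\|h\|_X.
\]
\end{defi}

We use the Miyadera--Voigt theorem \cite[Corollary III.3.16]{EN} in the following form. Suppose that $V$ is $\G$-bounded and that $\int_0^\infty\|VS_\G(\tau)h\|\dd\tau\le\delta\|h\|$ with $\delta<1$. Then $\G+V$, with the domain of $\G$, generates a $C_0$-semigroup, which is given by the Dyson series. A damped operator has three properties, with constants depending only on $C_0$.
\begin{enumerate}[(D1)]
\item $[S_\G(\cdot)h]_n\le Ce^{-cn}\|h\|_X$. Indeed $\tau\|S_\G(\tau)h\|_X\le C_0\int_0^\tau\|S_\G(s)h\|_X\dd s\le C_0^2\|h\|_X$, and one iterates.
\item $\|(z-\G)^{-1}\|_{X\to X_1}\le C_0$ for $\Re z\ge0$, by the Laplace transform.
\item If $\|V\|_{X_1\to X}\le1/(2C_0)$, then $\G+V$ is damped with constant $2C_0$, by summing the Dyson series.
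\end{enumerate}

\begin{prop}\label{prop:split}
Let $G\in X_1$ be a probability density and let $\alpha_*\in(0,1]$. There is a finite-rank operator $\A=\sum_j\ell_j(\cdot)\phi_j$, with $\ell_j\in X^*$ and $\phi_j\in C_c(\R^d)$, such that $\B_{\alpha,\xi}=\G^G_{\alpha,\xi}-\A$ is damped, uniformly for $\xi\in\R^d$ and $\alpha$ near $\alpha_*$.
\end{prop}
\begin{proof}
The operator $\TT=-\Sigma-\eta\nabla\cdot(v\,\cdot)-i\xi\cdot v$ generates the semigroup
\begin{equation}\label{eq:ST}
S_\TT(\tau)h(v)=e^{-d\eta\tau}h(e^{-\eta\tau}v)\exp\Big(-\int_0^\tau\big[\Sigma(e^{-\eta s}v)+ie^{-\eta s}\xi\cdot v\big]\dd s\Big).
\end{equation}
Choose $\delta>0$ such that the upper limit in Lemma \ref{lem:kernel} is less than $1-2\delta$. Let $\varpi=N+\jp v^q$, with $N$ so large that $v\cdot\nabla\varpi\le\delta\Sigma\varpi$. The norm $\|\cdot\|_\varpi$ of $L^1(\varpi\dd v)$ is equivalent to that of $X$, and
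\[
\|S_\TT(\tau)h\|_\varpi+(1-\delta)\int_0^\tau\|\Sigma S_\TT(s)h\|_\varpi\dd s\le\|h\|_\varpi.
\]
Since $\|\sK_\alpha[v]\|_{L^1}\le3\Sigma(v)$, there is $R$ such that $\|\sK_\alpha[v]\|_\varpi\le(1-2\delta)\Sigma(v)\varpi(v)$ for $|v|>R$. Cut the ball $\{|v|\le R\}$ into finitely many small cells $E_j$. Let $\ell_j(h)=\int_{E_j}h$, and let $\phi_j\in C_c$ approximate the value of $\sK_{\alpha_*}$ at a point of $E_j$. By Lemma \ref{lem:kernel} we can arrange that, for $\alpha$ near $\alpha_*$, the operator $K'_\alpha=K_\alpha-\A$ satisfies
\[\|K'_\alpha h\|_\varpi\le(1-2\delta)\|\Sigma h\|_\varpi.\]
The Dyson series for $\B_{\alpha,\xi}=\TT+K'_\alpha$ therefore converges in $L^\infty(\R_+;X)\cap L^1(\R_+;X_1)$, with ratio $(1-2\delta)/(1-\delta)$.
\end{proof}

\begin{prop}\label{prop:damp}
Let $\delta>0$. For $\alpha\le1$ close enough to $1$, the operators $\G^\M_{\alpha,0}-P$ and $\G^\M_{\alpha,\xi}$, $|\xi|\ge\delta$, are damped with a common constant.
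\end{prop}
\begin{proof}
Apply Proposition \ref{prop:split} with $G=\M$ and $\alpha_*=1$. We treat $\G^\M_{\alpha,\xi}$. For $\G^\M_{\alpha,0}-P$ one replaces $\A$ by $\A-P$, whose range also lies in $H_1$, and omits Step 3. It suffices to bound the constants, for large $n$, along any sequence such that $\alpha_n\to1$ and either $\xi_n\to\xi\ne0$ or $|\xi_n|\to\infty$. We write $\G_n,\B_n,\TT_n,K'_n$ for the corresponding operators.

By Duhamel's formula, $y_i(\tau)=\ell_i(S_{\G_n}(\tau)h)$ solves
\[
y=y^0+\KK_n*y,\qquad y^0_i=\ell_i(S_{\B_n}h),\qquad(\KK_n)_{ij}=\ell_i(S_{\B_n}\phi_j),
\]
and $\|y^0\|_{L^1(\R_+)}\lesssim\|h\|_X$. If $\|y\|_{L^1(\R_+)}\lesssim\|h\|_X$, the same formula shows that $\G_n$ is uniformly damped. So it is enough to prove that $\KK_n$ converges in $L^1(\R_+)$ to a kernel $\KK$ for which $\mathrm{Id}-\KK*$ is invertible on $L^1(\R_+)$.

\emph{Step 1: convergence when $\xi_n\to\xi$.} For $\phi\in C_c$ and large $n$, formula \eqref{eq:ST} gives $\|S_{\TT_n}(\tau)\phi\|_{X_1}\le C_\phi e^{-c\tau}$. By dominated convergence, $S_{\TT_n}\phi$ converges in $L^1(\R_+;X_1)$ to its value at $(\alpha,\xi_n)=(1,\xi)$. By density this holds for all $\phi\in X$. Lemma \ref{lem:kernel} shows that the uniformly bounded operators $K'_n:X_1\to X$ converge strongly. So each term of the Dyson series converges, and the series converges uniformly in $n$. Hence $\KK_n\to\KK$, the kernel associated with $(1,\xi)$.

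\emph{Step 2: invertibility.} The Paley--Wiener theorem \cite[Theorem 2.4.1]{GLS} states that $\mathrm{Id}-\KK*$ is invertible on $L^1(\R_+)$ if the Laplace transform satisfies $\det(\mathrm{Id}-\widehat\KK(z))\ne0$ for $\Re z\ge0$. Here $\widehat\KK_{ij}(z)=\ell_i((z-\B_{1,\xi})^{-1}\phi_j)$. Given a vector $y$, Lemma \ref{lem:solv} provides $h\in H_1\subset X_1$ with $(z-\G^\M_{1,\xi})h=\sum y_j\phi_j$. Then $h=\sum_j(y_j+\ell_j(h))(z-\B_{1,\xi})^{-1}\phi_j$, whence
\[(\mathrm{Id}-\widehat\KK(z))(y+\ell(h))=y.\]
The matrix is onto, and therefore invertible.

\emph{Step 3: the case $|\xi_n|\to\infty$.} Fix $\tau>0$. By \eqref{eq:ST}, $S_{\TT_n}(\tau)\phi_j=e^{-i\tau_n\xi_n\cdot v}\phi_{j,n}$, where $\tau_n\to\tau$ and $\phi_{j,n}$ converges in $X_1$. The Riemann--Lebesgue lemma gives $\ell_i(S_{\TT_n}(\tau)\phi_j)\to0$. Its version for $X$-valued integrable functions, applied to $v\mapsto\phi_{j,n}(v)\sK_{\alpha_n}[v]$, gives $K'_nS_{\TT_n}(\tau)\phi_j\to0$ in $X$. By domination both limits hold in $L^1$ in time. Since $S_{\B_n}=S_{\TT_n}+S_{\B_n}*K'_nS_{\TT_n}$, we conclude that $\KK_n\to0$.
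\end{proof}

\subsection{The homogeneous cooling state}
Let $\G=\G^G_{\alpha,\xi}$ with $\|G-\M\|_{X_1}\lesssim\eta$, and put $\varrho=\eta+|\xi|$. At $\xi=0$,
\begin{equation}\label{eq:mom}
\int\G h=0,\qquad\int v\,\G h=\eta\int vh,\qquad\int|v|^2\G h=\eta\Big(2\int|v|^2h-\frac{1+\alpha}2\gamma_bI(G,h)\Big).
\end{equation}
Since $q\ge3$, it follows that $P\G$ is bounded on $X$ with norm $O(\varrho)$. By \eqref{eq:norm} and scaling, $\gamma_bI(\M,m)=d(4\rho+3\theta)$ for $m=(\rho,u,\theta)$. We decompose $\G$ into blocks according to $X=\N\oplus X^\perp$. Using Lemma \ref{lem:lip} for the block $\G_{21}$, we get
\begin{equation}\label{eq:blocks}
\G_{11}=-i\sA(\xi)+\eta\sC+O(\eta^2),\quad\G_{12}=-iP(\xi\cdot v)+O(\eta),\quad\G_{21}=-iP^\perp(\xi\cdot v)+O(\eta)
\end{equation}
as bounded operators for the norm of $X$. Moreover
\begin{equation}\label{eq:G22}
\G_{22}=P^\perp\G\ \text{ is uniformly damped on }X^\perp\text{ for small }\varrho.
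\end{equation}
Indeed, $\G-P-P\G$ is damped by Proposition \ref{prop:damp}, \eqref{eq:bil} and (D3). It leaves $X^\perp$ invariant and coincides there with $\G_{22}$. These facts also hold for small complex $\xi$.

\begin{prop}\label{prop:G}
For $\alpha<1$ close to $1$, the equation $\Q_\alpha(G,G)=\eta\nabla\cdot(vG)$ has a unique real solution $G_\alpha$ with unit mass and zero momentum in a fixed ball of $X_1$ centred at $\M$. It is radial, and $\|G_\alpha-\M\|_{X_1}\lesssim\eta$.
\end{prop}
\begin{proof}
Write $G=\M+y$ with $y=\theta\chi+g$, where $\chi=\frac12(|v|^2-d)\M$ and $g\in X^\perp$. Take $\G=\G^\M_{\alpha,0}$. The mass and momentum components of the equation hold automatically. The component in $X^\perp$ and the energy component, divided by $\eta$, read
\begin{align*}
g&=-\G_{22}^{-1}P^\perp\big(\Q_\alpha(\M,\M)-\eta\nabla\cdot(v\M)+\theta\,\G\chi+\Q_\alpha(y,y)\big),\\
\theta&=\frac{\gamma_b}d\Big(-I(\M,g)-\frac12I(y,y)+\frac\eta4I(G,G)\Big).
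\end{align*}
Substitute the first line into the term $I(\M,g)$. By (D2), \eqref{eq:bil} and Lemma \ref{lem:lip}, we obtain a fixed point problem in $X_1$ whose constant and linear terms are $O(\eta)$ and whose quadratic term is bounded. The contraction principle applies. Uniqueness implies that $G_\alpha$ is radial.
\end{proof}

We prove that $G_\alpha\ge0$ in Section \ref{sec:stab}, and we do not use this before then. In the rest of this section $\G_\xi=\G^{G_\alpha}_{\alpha,\xi}$ and $S_\xi=S_{\G_\xi}$. By (D3), the conclusions of Propositions \ref{prop:split} and \ref{prop:damp} hold for $\G_\xi$.

\subsection{Spectral analysis at low frequencies}
If $f\in X^\perp$ and $L^{-1}f\in\mathcal W$, then Lemma \ref{lem:lip} and the identity $\G_{22}^{-1}f-L^{-1}f=\G_{22}^{-1}(L-\G_{22})L^{-1}f$ give
\begin{equation}\label{eq:inv}
\|\G_{22}^{-1}f-L^{-1}f\|_{X_1}\lesssim\varrho\,\|L^{-1}f\|_{\mathcal W}.
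\end{equation}
This applies to $f=\Q_1(m,m')$, by \eqref{eq:LQ}. It also applies when $f/\M$ is a polynomial. To see this, note that $h=L^{-1}f\in H_1$ has all moments. Let $D_y$ be the difference quotient and $\mathsf t_y$ the translation by $y$ along a coordinate axis. Translation invariance gives
\[
(L-P)D_yh=D_yf-2\Q_1(D_y\M,\mathsf t_yh)-PD_yh.
\]
The right side converges for the norm $\|\cdot\|_{q+2}$ as $y\to0$. By Proposition \ref{prop:damp} with $\alpha=1$ and exponent $q+2$, so does $D_yh$. Hence $h\in\mathcal W$.

\begin{prop}\label{prop:low}
For $\varrho=\eta+|\xi|$ small enough,
\[S_\xi(\tau)=J_\xi\,e^{\tau\Lambda_\xi}\,\Pi_\xi+R_\xi(\tau),\]
where $\Lambda_\xi:\N\to\N$, $J_\xi:\N\to X_1$ and $\Pi_\xi:X\to\N$ satisfy $\G_\xi J_\xi=J_\xi\Lambda_\xi$, $PJ_\xi=\mathrm{Id}$, and
\begin{gather}
\|J_\xi-\mathrm{Id}\|+\|\Pi_\xi-P\|\lesssim\varrho,\qquad[R_\xi(\cdot)h]_n\lesssim e^{-cn}\big(\|P^\perp h\|_X+\varrho\|h\|_X\big),\label{eq:low1}\\
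\Lambda_\xi=-i\sA(\xi)+\eta\sC-\sD(\xi)+O(\eta^2+\eta|\xi|+|\xi|^3),\label{eq:low2}\\
\Pi_\xi\Q_\alpha(m,m')=\sF_\xi(m,m')+O\big((\eta+|\xi|^2)|m||m'|\big),\qquad m,m'\in\N.\label{eq:low3}
\end{gather}
\end{prop}
\begin{proof}
By \eqref{eq:blocks}, \eqref{eq:G22} and the contraction principle, the Riccati equation
\begin{equation}\label{eq:ric}
W=\G_{22}^{-1}(W\Lambda-\G_{21}),\qquad\Lambda=\G_{11}+\G_{12}W,
\end{equation}
has a unique small solution $W:\N\to X^\perp\cap X_1$, and $\|W\|\lesssim\varrho$. The operator $\G'=\G_{22}-W\G_{12}$ is damped by (D3). Hence the equation $Z=(\Lambda Z-\G_{12})(\G')^{-1}$ has a unique bounded solution $Z:X^\perp\to\N$, and $\|Z\|\lesssim\varrho$.

Suppose that $\partial_\tau h=\G_\xi h$. Set $m=Ph$ and $g=P^\perp h-Wm$. Then
\[
\partial_\tau g=\G'g,\qquad\partial_\tau m=\Lambda m+\G_{12}g,\qquad\partial_\tau(m+Zg)=\Lambda(m+Zg).
\]
This proves the decomposition and \eqref{eq:low1}, with
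\[
J=\mathrm{Id}+W,\qquad\Pi=P+Z(P^\perp-WP),\qquad R(\tau)=(\mathrm{Id}-JZ)S_{\G'}(\tau)(P^\perp-WP).
\]
By \eqref{eq:blocks} and \eqref{eq:inv}, $W=iL^{-1}P^\perp(\xi\cdot v)+O(\eta+|\xi|^2)$, which gives \eqref{eq:low2}. Finally $Z=-\G_{12}\G_{22}^{-1}+O(\varrho^2)$ and $\Q_\alpha(m,m')=\Q_1(m,m')+O(\eta|m||m'|)$, so \eqref{eq:inv} gives \eqref{eq:low3}.
\end{proof}

\begin{prop}\label{prop:eig}
There is $r_0\in(0,1)$ such that the following hold for $\eta$ small and $|\xi|\le r_0$.
\begin{enumerate}[\rm(i)]
\item If $h$ has zero mass and momentum, then $\Pi_0h$ is a multiple of $\chi=(0,0,1)$. Moreover $\Lambda_0\chi=-\mu\chi$, with $\mu=\eta+O(\eta^2)$.
\item On the shear subspace, $\Lambda_\xi$ is multiplication by a real number $\zeta(|\xi|)$, and
\[
\zeta(r)=\eta-\nu r^2+O(\eta r^2+r^4),\qquad-3\nu r\le\zeta'(r)\le-\nu r.
\]
In particular $\zeta$ has a unique zero $\e_c$ in $[0,r_0]$. It satisfies $\nu\e_c^2=\eta+O(\eta^2)$ and $\eta\le2\nu\e_c^2$.
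\item For each $K>0$ there is $r_1>0$ such that, if $\eta\le K|\xi|^2$ and $|\xi|\le r_1$, then $\Lambda_\xi$ is diagonalizable, with spectral projectors $\pi_j(\xi)+O_K(|\xi|)$ and eigenvalues
\[-i\mathsf a_j|\xi|+\mathsf c_j\eta-\mathsf d_j|\xi|^2+O_K(|\xi|^3).\]
\item For $\tau\ge0$ one has $\|e^{\tau\Lambda_\xi}\|\lesssim e^{(C\eta-\nu|\xi|^2/2)\tau}$. If $|\xi|\ge\e_c$, then also $\|e^{\tau\Lambda_\xi}\|\lesssim e^{\zeta(|\xi|)\tau}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By \eqref{eq:mom}, at $\xi=0$ the range of $\G_{12}$ lies in $\mathbb C\chi$, and $\Lambda_0$ preserves this line. So the range of $Z$ lies in it too. The value of $\mu$ follows from \eqref{eq:low2}.

(ii) The construction of $\Lambda_\xi$ commutes with orthogonal maps. The stabilizer of $\xi$ acts irreducibly and nontrivially on the shear subspace, and trivially on its three-dimensional complement. By Schur's lemma, $\Lambda_\xi$ preserves both spaces and is scalar on the first.

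Take $\xi=re_1$ and $m=v_2\M$. The solution of \eqref{eq:ric} is holomorphic and bounded for $r$ in a fixed complex disc. Reflection in $v_1$ shows that $\zeta$ is even, and complex conjugation then shows that it is real for real $r$. By \eqref{eq:mom},
\[\zeta(r)=\eta-ir\int v_1v_2\,Wm\dd v.\]
Differentiate $(\G_{22}-\zeta)Wm=-\G_{21}m$ at $r=0$, where $Wm=O(\eta)$. We obtain $(\G_{22}-\eta)\partial_rWm=iv_1v_2\M+O(\eta)$, and so $\partial_rWm=iL^{-1}(v_1v_2\M)+O(\eta)$ by \eqref{eq:inv}. Thus $\zeta''(0)=-2\nu+O(\eta)$. Cauchy's estimates give the remaining claims, after reducing $r_0$.

(iii) The shear block is covered by (ii). On the complement, \eqref{eq:low2} shows that $\Lambda_\xi/|\xi|$ is an $O_K(|\xi|)$ perturbation of $-i\sA(\hat\xi)$, whose three eigenvalues are simple. The claim follows from first-order perturbation theory and the table in Section \ref{sec:coll}.

(iv) If $|\xi|\ge\e_c$, apply (iii) with $K=2\nu$. Since $\mathsf c_j\le1$ and $\kappa,\Gamma>\nu$, all eigenvalues have real part at most $\zeta(|\xi|)$, once $r_0$ is reduced again. Moreover $\zeta(r)\le\eta-\nu r^2/2$. If $|\xi|\le\e_c$, then $|\xi|^2\lesssim\eta$, and $\Lambda_\xi$ is a skew-adjoint matrix plus $O(\eta)$.
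\end{proof}

We now fix $r_0$ and use Proposition \ref{prop:damp} with $\delta=r_0$. For $|\xi|>r_0$ we set $J_\xi=0$, $\Pi_\xi=0$, $\Lambda_\xi=0$ and $R_\xi=S_\xi$. Then, for all $\xi$,
\begin{equation}\label{eq:R}
[R_\xi(\cdot)h]_n\lesssim e^{-c_1n}\big(\|P^\perp h\|_X+\min(1,\varrho)\|h\|_X\big),
\end{equation}
with a fixed $c_1>0$.

\section{Nonlinear analysis}\label{sec:non}

Let $G$ be either $G_\alpha$ or a cooling state as in Theorem \ref{theo:beyond}(b). In the second case constants may depend on $G$ and $\alpha$. Let $U(\tau)$ be the semigroup on $\E$ that acts on the $k$-th Fourier coefficient by the semigroup of $\G^G_{\alpha,\e k}$. It preserves $\E^\circ$. Since $\G^G_{\alpha,\xi}$ is a bounded perturbation of a uniformly damped operator,
\begin{equation}\label{eq:loc}
[U(\cdot)h]_0\lesssim\|h\|_\E.
\end{equation}
In kinetic time, $f=G+g$ solves \eqref{eq:BE} if and only if
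\begin{equation}\label{eq:duh}
g=Ug_\ini+\Psi(g,g),\qquad\Psi(g,g')(\tau):=\int_0^\tau U(\tau-s)\Q_\alpha(g,g')(s)\dd s.
\end{equation}
We solve such equations with the following form of the contraction principle. On a Banach space, let $\mathcal L$ be linear with norm at most $\frac12$, and let $\Psi$ be bilinear with norm at most $N$. Then
\begin{equation}\label{eq:fix}
\|y\|\le\frac1{32N}\quad\Longrightarrow\quad g=y+\mathcal Lg+\Psi(g,g)\ \text{ has a solution with }\|g\|\le4\|y\|.
\end{equation}

\subsection{Estimating the Duhamel term}
Put $\|f\|_*=\|f\|_\E+\eta^{-1}\|Pf\|_\E$.

\begin{lem}\label{lem:duh}
Suppose that $[U(\cdot)f]_n\lesssim p_n\|f\|_*$ for all $f\in\E^\circ$, where $p_{n-1}\lesssim p_n$. Then, for real $g,g'$,
\[[\Psi(g,g')]_n\lesssim\sum_{j\le n}p_{n-j}\,[g]_j\,[g']_j.\]
\end{lem}
\begin{proof}
The function $\Q_\alpha(g,g')$ takes values in $\E^\circ$. By \eqref{eq:bil}, \eqref{eq:energy} and Young's inequality in $\ell^1(\Z^d)$,
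\[\int_j^{j+1}\|\Q_\alpha(g,g')\|_*\dd s\lesssim[g]_j[g']_j.\]
If $s\in[j,j+1]$ and $\tau\in[n,n+1]$, then $\tau-s\in[n-j-1,n-j+1]$. The claim follows from Minkowski's inequality.
\end{proof}

\begin{lem}\label{lem:U}
Let $G=G_\alpha$ with $\alpha$ close to $1$. For every $\e>0$ and $f\in\E^\circ$,
\[
[U(\cdot)f]_n\lesssim e^{C\eta n}\|f\|_\E,\qquad[U(\cdot)f]_n\lesssim(n+1)^{-1/2}e^{C\eta n}\|f\|_*.
\]
\end{lem}
\begin{proof}
We work frequency by frequency. The part $R_\xi$ is controlled by \eqref{eq:R}, and the first bound follows from Proposition \ref{prop:eig}(iv). For the second, \eqref{eq:low1} gives
\begin{equation}\label{eq:gain}
|\Pi_\xi f|\lesssim(\eta+|\xi|)\big(\|f\|_X+\eta^{-1}|Pf|\big).
\end{equation}
For $|\xi|\le r_0$ we have $(\eta+|\xi|)e^{-\nu|\xi|^2\tau/2}\lesssim(1+\tau)^{-1/2}e^{\eta\tau}$, which concludes the proof.
\end{proof}

\subsection{Uniqueness and positivity}

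\begin{lem}\label{lem:uniq}
There is $c_*>0$, independent of $\e$, such that a solution with $\sup_\tau\|f-G\|_\E\le c_*$ is the only solution with its initial datum. Every real solution with $f_\ini\ge0$ is nonnegative.
\end{lem}
\begin{proof}
Suppose that two solutions $G+g$ and $G+g'$ agree at some time, the first being the small one. On a short subsequent interval, both $g$ and $g'$ have norm at most $2c_*$ in $Y=L^\infty_\tau\E\cap L^1_\tau\E_1$. By \eqref{eq:bil} and \eqref{eq:loc}, $\|g-g'\|_Y\lesssim c_*\|g-g'\|_Y$. So $g=g'$ there if $c_*$ is small.

For positivity write $f=f_+-f_-$. The gain part of the collision operator satisfies $\Q^+_\alpha(f,f)\ge-2\Q^+_\alpha(f_+,f_-)$, and
\[
\int2\Q_\alpha^+(f_+,f_-)\jp v^2\dd v\le\|b\|\iint f_-(v)f_+(v_*)|w|\big(\jp v^2+\jp{v_*}^2\big)\dd v_*\dd v.
\]
The term with $\jp v^2$ cancels against the part of the loss term that involves $f_+(v_*)$. Integrating along characteristics, we find that $y=\iint f_-\jp v^2\dd v\dd x$ satisfies
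\[
\frac{\mathrm dy}{\mathrm d\tau}\le2\eta y+\|b\|\iiint f_-(v)\,|f(v_*)|\,|w|\jp{v_*}^2\dd v_*\dd v\dd x\le\big(2\eta+C\|f\|_\E\big)y.
\]
Since $y(0)=0$, Gronwall's lemma gives $y=0$.
\end{proof}

\section{Cauchy theory: stability and instability}\label{sec:cauchy}

\subsection{Stability above the threshold}\label{sec:stab}
\begin{proof}[Proof of Theorem \ref{theo:crit}\,{\rm(a)} and {\rm(b)}]
Let $\e_c$ be given by Proposition \ref{prop:eig}(ii). Fix $\e_0\le r_0$ with $3\nu\e_0^2\le c_1$. Then take $\eta$ so small that $\e_c\le\e_0/2$ and $0<\mu\le-\zeta(\e_0)$. For $\e>\e_c$ put
\[
\bar\e=\min(\e,\e_0),\qquad\varsigma=-\zeta(\bar\e),\qquad\omega=\min(\mu,\varsigma).
\]
Then
\[\tfrac\nu2(\bar\e^2-\e_c^2)\le\varsigma\le\tfrac{3\nu}2\bar\e^2\le\tfrac{c_1}2.\]

Every nonzero frequency $\xi=\e k$ satisfies $|\xi|\ge\bar\e$. If $r=|\xi|\le r_0$, then $\eta\lesssim r^2$ and $\zeta(r)\le-\varsigma-\frac\nu2(r^2-\bar\e^2)$. Since $r\le\bar\e+\sqrt{r^2-\bar\e^2}$, we get
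\[
(\eta+r)\,e^{\zeta(r)\tau}\lesssim\big(\bar\e+(1+\tau)^{-1/2}\big)e^{-\varsigma\tau}.
\]
We combine this with \eqref{eq:R}, \eqref{eq:gain} and parts (i) and (iv) of Proposition \ref{prop:eig}. It follows that $[U(\cdot)f]_n\lesssim e^{-\omega n}\|f\|_\E$ on $\E^\circ$, and that Lemma \ref{lem:duh} applies with
\[
p_n=\big(\bar\e+(n+1)^{-1/2}\big)e^{-\varsigma n}+\eta\,e^{-\mu n}.
\]

We use the norm $\sup_ne^{\omega n}[g]_n$. One of $\omega$ and $\varsigma-\omega$ is at least $\varsigma/2$, and one of $\omega$ and $\mu-\omega$ is at least $\mu/2$. So the norm of $\Psi$ is at most a constant times
\[
\sup_n\sum_{j\le n}p_{n-j}\,e^{\omega(n-j)}e^{-\omega j}\lesssim\frac{\bar\e}\varsigma+\frac1{\sqrt\varsigma}+\frac\eta\mu\lesssim\frac{\bar\e}\varsigma\lesssim\frac1{\min(\e-\e_c,1)}.
\]
Now \eqref{eq:fix} and Lemma \ref{lem:uniq} give (a), with $\gamma=\omega/\e^2$.

The number $-\omega$ is an eigenvalue of the generator of $U$ on $\E^\circ$. An eigenfunction is $J_0\chi$ if $\omega=\mu$. Otherwise $\e<\e_0$, and an eigenfunction is $\Re\big(e^{ix_1}J_{\e e_1}(v_2\M)\big)$. So $\gamma$ is the spectral gap, and its expansion follows from Proposition \ref{prop:eig}.

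If $\e=\e_c$, the second eigenfunction $g_0$ has eigenvalue $0$. On any bounded time interval, the solution with datum $G_\alpha+\delta g_0$ is $G_\alpha+\delta g_0+O(\delta^2)$. This contradicts \eqref{eq:decay} as $\delta\to0$, and proves (b).
\end{proof}

Apply (a) with $\e=1$ and $f_\ini=\M$. The solution is nonnegative and converges to $G_\alpha$. Hence $G_\alpha\ge0$.

\subsection{From linear to nonlinear instability}

\begin{prop}\label{prop:inst}
Let $G\ge0$ be as in Section \ref{sec:non}. If $\G^G_{\alpha,\e e_1}$ has an eigenvalue with positive real part, then $G$ is unstable.
\end{prop}
\begin{proof}
In this proof constants may depend on $\alpha$ and $\e$. The growth bound $\omega_0$ of $U$ on $\E^\circ$ is finite and positive. Choose $\omega_1<\omega_0<\omega_2<2\omega_1$. By \eqref{eq:loc}, Lemma \ref{lem:duh} applies with $p_n=e^{\omega_2n}$.

Call $h\in\E^\circ$ \emph{admissible} if $G+\delta h\ge0$ for all small $\delta>0$. Every $h\in\E^\circ$ is a difference of two admissible functions. Indeed, let $\bar h(v)=\sum_k|\hat h_k(v)|$, so that $\bar h\in X$ and $|h|\le\bar h$. Choose $\beta(v)=(\beta_0+\beta_1\cdot v)\mathbf 1_{|v|\le R}$ such that $\beta G$ has the same mass and momentum as $\bar h$. This is possible for large $R$, because the relevant Gram matrix is invertible. Then $\bar h-\beta G$ and $h+\bar h-\beta G$ are admissible.

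By the uniform boundedness principle, $e^{-\omega_1n}\|U(n)h\|_\E$ is unbounded for some $h\in\E^\circ$, and hence for some admissible $h$. Put $y_n=\|U(n)h\|_\E$. There are arbitrarily large $N$ such that $e^{-\omega_1n}y_n\le e^{-\omega_1N}y_N$ for all $n\le N$, and $y_N\to\infty$ along them.

For such an $N$, work on $[0,N+1]$ with the norm $\max_{n\le N}e^{\omega_1(N-n)}[g]_n$. Since $\omega_2<2\omega_1$,
\[
\sum_{j\le n}e^{\omega_2(n-j)}e^{-2\omega_1(N-j)}\lesssim e^{-2\omega_1(N-n)}.
\]
So the norm of $\Psi$ is bounded independently of $N$. Take $g_\ini=\delta h/y_N$, where $\delta>0$ is small and independent of $N$. Then $Ug_\ini$ has norm $O(\delta)$, and \eqref{eq:fix} gives a solution with $\|g(N)\|_\E\ge\delta-C\delta^2\ge\delta/2$. As $N\to\infty$, we have $g_\ini\to0$ and eventually $G+g_\ini\ge0$. These solutions are nonnegative by Lemma \ref{lem:uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:crit}\,{\rm(c)}]
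If $\e<\e_c$, then $\zeta(\e)>0$ is an eigenvalue of $\G_{\e e_1}$, and Proposition \ref{prop:inst} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:beyond}\,{\rm(b)}]
Write $\G^G_{\alpha,\xi}=\B_{\alpha,\xi}+\A$ as in Proposition \ref{prop:split}. For $\Re z>0$ set
\[
E(z,\xi)=\det\Big(\delta_{ij}-\ell_i\big((z-\B_{\alpha,\xi})^{-1}\phi_j\big)\Big).
\]
This function is holomorphic in $z$ and tends to $1$ as $z\to+\infty$. It vanishes exactly when $z-\G^G_{\alpha,\xi}$ is not bijective, and $z$ is then an eigenvalue. By (D2) and the resolvent identity, $E(\cdot,\xi)\to E(\cdot,0)$ uniformly as $\xi\to0$.

Every function in the range of $\eta-\G^G_{\alpha,0}$ has zero momentum, so $E(\eta,0)=0$. By Hurwitz's theorem, $\G^G_{\alpha,\e e_1}$ has an eigenvalue that tends to $\eta>0$ as $\e\to0$. Proposition \ref{prop:inst} applies.
\end{proof}

\section{Hydrodynamic limit}\label{sec:hydro}

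In this section functions are written in the time $t$, and the norms $[\,\cdot\,]_n$ are computed in $\tau=t/\e^2$. The fluctuation solves
\[h_\e=Uh^\e_\ini+\e\Psi(h_\e,h_\e).\]
Until Section \ref{sec:nec} we work under the assumptions of Theorem \ref{theo:hydro}, so that $\eta\lesssim\e^2$ and $\eta n\lesssim1$ on $[0,T]$.

\subsection{The averaged system}
For $k\ne0$ let $z_j(k)=\lambda_0\mathsf c_j-\mathsf d_j|k|^2$. For $k=0$ we use a single index $j$, with $\pi_j(0)$ the projector onto $\mathbb C\chi$, $\mathsf a_j=0$ and $z_j(0)=-\lambda_0$. Write $\hat m_{k,j}=\pi_j(k)\hat m_k$. For $l+l'=k$ put
\[\Omega=\mathsf a_j|k|-\mathsf a_{j'}|l|-\mathsf a_{j''}|l'|.\]
The averaged system keeps only the resonant interactions:
\begin{equation}\label{eq:avg}
\partial_t\hat m_{k,j}=z_j(k)\hat m_{k,j}+\sum_{\substack{l+l'=k,\ j',j''\\\Omega=0}}\pi_j(k)\sF_k(\hat m_{l,j'},\hat m_{l',j''}),\qquad m(0)=Ph_\ini.
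\end{equation}
The following result is proved in Appendix \ref{app:avg}.

\begin{prop}\label{prop:avg}
System \eqref{eq:avg} has a unique solution $m\in C([0,T^*);\WA)$. It has the form $m=\bm h+a$, where $a$ consists of the modes $j=\pm$.
\begin{enumerate}[\rm(i)]
\item If $h_\ini$ is well prepared, then $a=0$. If moreover $\nabla_xh_\ini\in\E$, then on $(0,T]$ we have $\|m\|_{\WA^1}\lesssim1$ and $\|m\|_{\WA^2}+\|\partial_tm\|_\WA\lesssim t^{-1/2}$.
\item Under the assumptions of Theorem \ref{theo:hydro}{\rm(c)}, $\|m(t)\|_\WA\to0$ as $t\to\infty$.
\item If $d=2$, then $T^*=\infty$. If in addition $\lambda_0<\nu$, then $u\in L^2(\R_+;\WA)$.
\end{enumerate}
\end{prop}

Let $m^\e(t)=\mathscr S(t/\e)m(t)=\bm h(t)+\mathscr S(t/\e)a(t)$, so that $|\hat m^\e_k|=|\hat m_k|$. Define
\[V_k(t)=\sum_je^{(z_j(k)-i\mathsf a_j|k|/\e)t}\pi_j(k).\]
Then \eqref{eq:avg} is equivalent to
\begin{equation}\label{eq:me}
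\hat m^\e_k(t)=V_k(t)P\hat h_{\ini,k}+\int_0^tV_k(t-s)\sum_{l+l'=k}\sF_k(\hat m^\e_l,\hat m^\e_{l'})\dd s-\hat N_k(t),
\end{equation}
where $N$ collects the nonresonant terms:
\[
\hat N_k(t)=\sum_{\substack{l+l'=k,\ j,j',j''\\\Omega\ne0}}e^{-i\mathsf a_j|k|t/\e}\int_0^te^{z_j(k)(t-s)}e^{i\Omega s/\e}\,\pi_j(k)\sF_k(\hat m_{l,j'},\hat m_{l',j''})\dd s.
\]
We will repeatedly use the bound $\sup_k\jp ke^{-c|k|^2t}\lesssim t^{-1/2}$ on $(0,T]$.

\begin{lem}\label{lem:N}
$\sup_{[0,T]}\|N\|_\WA\to0$ as $\e\to0$. Under the assumptions of Theorem \ref{theo:hydro}{\rm(b)}, this quantity is $O(\e)$.
\end{lem}
\begin{proof}
The terms with $|l|+|l'|>R$ contribute at most $C\sup_s\sum_{|l|+|l'|>R}|\hat m_l(s)||\hat m_{l'}(s)|$. This tends to $0$ as $R\to\infty$, because $m([0,T])$ is compact in $\WA$. Each of the finitely many other terms tends to $0$ uniformly in $t$, by the Riemann--Lebesgue lemma.

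If $a=0$, the only nonresonant terms have $j=\pm$ and $|\Omega|=c_s|k|$. Integrate by parts in $s$, and use $|\sF_k|\lesssim|k|$ and $|z_j(k)|\lesssim|k|^2$. We obtain
\[
\|N(t)\|_\WA\lesssim\e\sup_s\|m\|_\WA^2+\e\int_0^t\|m\|_\WA\big(\|m\|_{\WA^2}+\|\partial_sm\|_\WA\big)\dd s\lesssim\e.\qedhere
\]
\end{proof}

\subsection{Approximation of the semigroup}
We split $U=U^{\rm fl}+U^{\rm kin}$, with symbols
\[
U^{\rm fl}_k(t)=J_{\e k}\,e^{t\Lambda_{\e k}/\e^2}\,\Pi_{\e k},\qquad U^{\rm kin}_k(t)=R_{\e k}(t/\e^2),
\]
and we split $\Psi=\Psi^{\rm fl}+\Psi^{\rm kin}$ accordingly. Put $\delta_k=\min(1,\e\jp k)+|\lambda-\lambda_0|$.

\begin{lem}\label{lem:symb}
Let $t\in[0,T]$, $m,m'\in\N$ and $f\in X$. If $k=0$, assume that $f$ has zero mass and momentum. Then
\begin{align*}
\|U^{\rm fl}_k(t)f-V_k(t)Pf\|_{X_1}&\lesssim\delta_k\,e^{-c|k|^2t}\|f\|_X,\\
\|\e^{-1}U^{\rm fl}_k(t)\Q_\alpha(m,m')-V_k(t)\sF_k(m,m')\|_{X_1}&\lesssim\delta_k\jp k\,e^{-c|k|^2t}|m||m'|.
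\end{align*}
\end{lem}
\begin{proof}
For $k\ne0$ we have $\eta\le K|\e k|^2$, with $K=\lambda_0+1$. If $\e|k|\le r_1$, Proposition \ref{prop:eig}(iii) shows that the eigenvalues of $\Lambda_{\e k}/\e^2$ differ from the exponents in $V_k$ by $O(|\lambda-\lambda_0|+\e|k|^3)$. The projectors differ by $O(\e|k|)$. Reducing $r_1$ so that the term $\e|k|^3$ is absorbed by the dissipation, we get
\[\|e^{t\Lambda_{\e k}/\e^2}-V_k(t)\|\lesssim\delta_ke^{-c|k|^2t}.\]
If $r_1\le\e|k|\le r_0$, the same bound holds by Proposition \ref{prop:eig}(iv), because $\delta_k\gtrsim1$. If $k=0$, it holds on $\mathbb C\chi$ by Proposition \ref{prop:eig}(i). Both estimates now follow from \eqref{eq:low1} and \eqref{eq:low3}; the latter gives $\e^{-1}\Pi_{\e k}\Q_\alpha=\sF_k+O(\e\jp k^2)$. Finally, if $\e|k|>r_0$, then $U_k^{\rm fl}=0$ and $\delta_k\gtrsim1$, so the estimates are immediate.
\end{proof}

\subsection{Convergence}
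\begin{proof}[Proof of Theorem \ref{theo:hydro}]
\emph{Step 1: an approximate solution.} Let $h^{\rm kin}=U^{\rm kin}h_\ini$ and $H=m^\e+h^{\rm kin}$. Put
\[
\mathsf e=\|h^\e_\ini-h_\ini\|_\E+\e+\sum_k\delta_k\|\hat h_{\ini,k}\|_X+\sup_{[0,T]}\sum_{l,l'}\delta_{l+l'}|\hat m_l||\hat m_{l'}|+\sup_{[0,T]}\|N\|_\WA.
\]
By dominated convergence, compactness of $m([0,T])$ and Lemma \ref{lem:N}, we have $\mathsf e\to0$. Under the assumptions of (b), $\mathsf e\lesssim\e+|\lambda-\lambda_0|+\|h^\e_\ini-h_\ini\|_\E$. By \eqref{eq:R},
\begin{equation}\label{eq:layer}
[h^{\rm kin}]_n\lesssim e^{-c_1n}\big(\|P^\perp h_\ini\|_\E+\mathsf e\big),\qquad[H]_n\lesssim1.
\end{equation}

By \eqref{eq:me}, the residual $E=Uh^\e_\ini+\e\Psi(H,H)-H$ is the sum of the following six terms:
\begin{gather*}
U(h^\e_\ini-h_\ini),\qquad(U^{\rm fl}-VP)h_\ini,\qquad\e\Psi(h^{\rm kin},h^{\rm kin}+2m^\e),\\
\e\Psi^{\rm kin}(m^\e,m^\e),\qquad\e\Psi^{\rm fl}(m^\e,m^\e)-\int_0^tV(t-s)\sF(m^\e,m^\e)\dd s,\qquad N.
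\end{gather*}
The first is controlled by Lemma \ref{lem:U}, and the second and fifth by Lemma \ref{lem:symb}. For the third, Lemmas \ref{lem:duh} and \ref{lem:U} and \eqref{eq:layer} give the bound $C\e\sum_je^{-c_1j}\lesssim\e$. The fourth is $O(\e)$ by \eqref{eq:R} and the proof of Lemma \ref{lem:duh}. Hence $\sup_n[E]_n\lesssim\mathsf e$.

\emph{Step 2: the exact solution.} We look for $h_\e=H+y$, where
\[y=E+2\e\Psi(H,y)+\e\Psi(y,y).\]
Use the norm $\sup_ne^{-\beta\e^2n}[y]_n$ on $[0,T]$. By Lemmas \ref{lem:duh} and \ref{lem:U}, the linear term has norm at most
\[
C\e\sum_{n\ge0}(n+1)^{-1/2}e^{-\beta\e^2n}\le C'\big(\e+\beta^{-1/2}\big),
\]
with $C'$ independent of $\beta$. Fix $\beta$ so large that this is at most $\frac12$ for small $\e$. The bilinear term then has norm at most $Ce^{\beta T}$. So \eqref{eq:fix} gives a solution with $\sup_n[y]_n\lesssim\mathsf e$. Together with \eqref{eq:layer} and Lemma \ref{lem:uniq}, this proves (a) and the estimate in (b).

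\emph{Step 3: optimality of the rate.} Take $h^\e_\ini=h_\ini=\cos x_1\,v_2\M$ and $\lambda=\lambda_0+o(\e)$. Then $u=e^{(\lambda_0-\nu)t}\cos x_1\,e_2$ and $\bm h=u_2v_2\M$. Testing the equation against $v_1v_2$ gives
\[
\e\,\partial_t\!\int v_1v_2h_\e+\nabla_x\cdot\!\int v\,v_1v_2h_\e=\frac1\e\int v_1v_2\,\G_0h_\e+\int v_1v_2\,\Q_\alpha(h_\e,h_\e).
\]
The functional $h\mapsto\int v_1v_2\G_0h$ is bounded on $X$. By parity in $v_1$, both terms on the right vanish when $h_\e$ is replaced by $\bm h$. Suppose that $h_\e-\bm h=o(\e)$ in $\E$, uniformly on some time interval, along a sequence $\e\to0$. Passing to the limit in the sense of distributions would give $\partial_1u_2=0$, which is false.

\emph{Step 4: global solutions.} Assume the hypotheses of (c). Since $\e_c^2/\e^2\to\lambda_0/\nu<1$, we have $\e-\e_c\gtrsim\e$. Given a small $\delta>0$, choose $T$ such that $\|m(t)\|_\WA\le\delta$ for $t\ge T$. By (a), $\|h_\e(T)\|_\E\lesssim\delta$ for small $\e$, with a constant independent of $T$. Theorem \ref{theo:crit}(a) then continues the solution for all times, with $\|h_\e(t)\|_\E\lesssim\delta e^{-\gamma(t-T)}$. Thus
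\[\limsup_{\e\to0}\ \sup_{t\ge T}\|h_\e(t)-m^\e(t)\|_\E\lesssim\delta.\]
As $\delta$ is arbitrary, (c) follows. The statement about $d=2$ is Proposition \ref{prop:avg}(iii).
\end{proof}

\subsection{Necessity of the scaling}\label{sec:nec}
\begin{proof}[Proof of Theorem \ref{theo:beyond}\,{\rm(a)}]
The time $t=N/\lambda$ corresponds to $\tau=N/\eta$. Use the norm $\sup_{n\le N/\eta}[\,\cdot\,]_n$. By Lemmas \ref{lem:duh} and \ref{lem:U}, $Uh^\e_\ini$ is bounded, and $\e\Psi$ has norm at most $C_N\e\eta^{-1/2}=C_N\lambda^{-1/2}\to0$. So the solution exists on this interval, and $h_\e=Uh_\ini+o(1)$.

Choose $k\ne0$ such that the shear component $m_*$ of $P\hat h_{\ini,k}$ is nonzero. By Propositions \ref{prop:low} and \ref{prop:eig}, the shear component of $PS_{\e k}(N/\eta)\hat h_{\ini,k}$ is
\[e^{N\zeta(\e|k|)/\eta}\,m_*+o(1).\]
Since $\zeta(\e|k|)/\eta=1+O(|k|^2/\lambda)\to1$, the result follows with $c_0=c|m_*|$.
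\end{proof}

\appendix

\section{About the transport coefficients}\label{app:transport}

\begin{proof}[Proof of Lemma \ref{lem:prandtl}]
We use upper and lower variational bounds, a classical device (see \cite{JSW}). Under $\M(v)\M(v_*)$, the variables $V=\frac12(v+v_*)$ and $w$ are independent centred Gaussians, with covariances $\frac12\mathrm{Id}$ and $2\,\mathrm{Id}$. With $Y=|w|^2\sigma\otimes\sigma-w\otimes w$, we have
\[
\Delta\Phi=\tfrac12Y,\qquad\Delta\Theta=\tfrac12YV,\qquad|Y|^2=2|w|^4\big(1-(\hat w\cdot\sigma)^2\big).
\]
By isotropy, $\sum_{i,j}\DD_p(\Phi_{ij})=(d-1)(d+2)\DD_p(\Phi_{12})$. Setting $D_p=\DD_p(\Phi_{12})$, we obtain
\[
D_p=\frac{\int b\,(1-(\hat w\cdot\sigma)^2)\dd\sigma}{8(d-1)(d+2)}\ \mathbb E|w|^{4+p},\qquad\DD_1(\Theta_1)=\frac{(d-1)(d+2)}{2d}D_1.
\]
Since $\int\Phi_{12}^2\M=1$ and $\int\Theta_1^2\M=\frac{d+2}2$, the Cauchy--Schwarz inequality gives
\[
\nu\ge\frac1{D_1},\qquad\kappa\ge\frac{d+2}{2\DD_1(\Theta_1)}=\frac d{(d-1)D_1}.
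\]

For an upper bound on $\nu$, observe that $\int bY\dd\sigma$ is a multiple of $\Phi(w)$, and that $\int\Phi(v-v_*)\M(v_*)\dd v_*=\Phi(v)$. Therefore $\DD_0(\Phi_{12},\psi)=D_0\int\Phi_{12}\psi\M$ for every $\psi$. Take $\psi\M=-L^{-1}(\Phi_{12}\M)$, so that $\int\Phi_{12}\psi\M=\DD_1(\psi)=\nu$. The Cauchy--Schwarz inequality gives $D_0\nu\le(D_{-1}\nu)^{1/2}$. In terms of Euler's function $\Gamma(\cdot)$, this yields
\[
\nu D_1\le\frac{D_{-1}D_1}{D_0^2}=\frac{\Gamma(\frac{d+3}2)\Gamma(\frac{d+5}2)}{\Gamma(\frac{d+4}2)^2}\le\frac{d+3}{d+2},
\]
where the last step uses log-convexity. Hence
\[\frac\nu\kappa\le\frac{(d-1)(d+3)}{d(d+2)}<1.\qedhere\]
\end{proof}

For $d=3$ and constant $b$, condition \eqref{eq:norm} reads $\|b\|\,\mathbb E|w|^3=24$. Since $\mathbb E|w|^5=12\,\mathbb E|w|^3$, we get $D_1=\frac{12}5$. The bounds above then give $\frac5{12}\le\nu\le\frac{64}{45\pi}$.

\section{Proof of Proposition \ref{prop:avg}}\label{app:avg}

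\emph{Step 1: local theory.} The $k$-th coefficient of the quadratic term in \eqref{eq:avg} is bounded by $C|k|\sum_{l+l'=k}|\hat m_l||\hat m_{l'}|$. The linear propagator maps $\WA^s$ to $\WA^{s+1}$ with norm $O(t^{-1/2})$. The usual parabolic fixed point argument gives a unique maximal solution $m\in C([0,T_1);\WA)$. It is real, it is smooth for $t>0$, and $\|m\|_\WA$ is unbounded if $T_1<\infty$.

If $m(0)\in\WA^1$, we use $\|fg\|_{\WA^s}\lesssim\|f\|_\WA\|g\|_{\WA^s}+\|f\|_{\WA^s}\|g\|_\WA$ and Gronwall's lemma with kernel $(t-s)^{-1/2}$. They bound $\|m\|_{\WA^1}+t^{1/2}\|m\|_{\WA^2}$ on $(0,T]$ for every $T<T_1$. The equation then bounds $t^{1/2}\|\partial_tm\|_\WA$.

Write $m=\bar m+a$, where $a$ consists of the modes $j=\pm$. We call the other modes \emph{slow}.

\emph{Step 2: the slow modes.} A slow mode with $k\ne0$ can be forced only by two slow modes, or by two acoustic modes with $|l|=|l'|$ and opposite signs. In the second case the two modes are multiples of $(1,c_s\omega,\frac2d)$ and $(1,-c_s\omega',\frac2d)$, where $\omega=l/|l|$ and $\omega'=l'/|l'|$. Now
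\[
(\omega\otimes\omega'+\omega'\otimes\omega)k=(1+\omega\cdot\omega')k,\qquad(\omega-\omega')\cdot k=0.
\]
By \eqref{eq:F}, the forcing is then a multiple of $(0,k,0)$, which is orthogonal to the slow modes. So $\bar m$ satisfies a closed system.

Since $\sF_0=0$, the mean of $\bar m$ is $(0,0,e^{-\lambda_0t}\bar\theta_0)$. The heat component of a vector $(\rho,u,\theta)$ is $\frac{d\theta-2\rho}{d+2}(-1,0,1)$. Projecting \eqref{eq:F} onto the shear and heat subspaces therefore gives exactly \eqref{eq:NSF}. Hence $\bar m=\bm h$ and $T_1\le T^*$.

\emph{Step 3: the acoustic modes.} Two slow modes never force an acoustic one. So
\[
\partial_ta=\Gamma\Delta a-\tfrac{d\lambda_0}{2(d+2)}a+B_1(\bm h,a)+B_2(a,a),
\]
where $B_1$ and $B_2$ are the resonant sums. In $B_1$, the incoming and outgoing acoustic wave vectors have the same length. Thus, for $s\ge0$,
\[\|B_1(\bm h,a)\|_{\dot H^{s-1}}\lesssim\|\bm h\|_\WA\|a\|_{\dot H^s}.\]

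To describe $B_2$, let $p$ run over the primitive vectors of $\Z^d$. Each acoustic mode has a unique expression $a_{p,n}\,(1,c_s\frac p{|p|},\frac2d)\,e^{inp\cdot x}$ with $n\in\Z\setminus\{0\}$, and its frequency is $c_sn|p|$. The vectors $n(p,|p|)$ lie on the light cone, and a sum of two of them lies on the cone only if they are proportional. So only modes with the same $p$ interact. By \eqref{eq:F},
\[
B_2(a,a)_{p,n}=-i\,\frac{(d+1)c_s}{2d}\,n|p|\sum_{n'+n''=n}a_{p,n'}\,a_{p,n''}.
\]
This is a Burgers nonlinearity for each $p$. As $a$ is real, $a_{p,-n}=\overline{a_{p,n}}$, and hence $\langle B_2(a,a),a\rangle_{L^2}=0$. The one-dimensional inequality $\sum_n|a_{p,n}|\lesssim\|a\|_{\dot H^1}$ gives
\[\|B_2(a,a)\|_{\dot H^{s-1}}\lesssim\|a\|_{\dot H^1}\|a\|_{\dot H^s}.\]
We obtain, for $t>0$,
\begin{equation}\label{eq:ac}
\begin{aligned}
\tfrac{\mathrm d}{\mathrm dt}\|a\|_{L^2}^2+\Gamma\|a\|_{\dot H^1}^2&\lesssim\|\bm h\|_\WA^2\|a\|_{L^2}^2,\\
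\tfrac{\mathrm d}{\mathrm dt}\|a\|_{\dot H^s}^2+\Gamma\|a\|_{\dot H^{s+1}}^2&\lesssim\big(\|\bm h\|_\WA^2+\|a\|_{\dot H^1}^2\big)\|a\|_{\dot H^s}^2.
\end{aligned}
\end{equation}

\emph{Step 4: conclusion.} Fix $s>d/2$, so that $H^s\subset\WA$. Suppose that $T_1<T^*$. Then $u$ is bounded in $\WA$ on $[0,T_1]$, and so is $\vartheta$, which solves a linear equation. By \eqref{eq:ac}, $a$ stays bounded in $H^s$ as $t\to T_1$, a contradiction. Hence $T_1=T^*$. If $a(0)=0$, the first line of \eqref{eq:ac} gives $a=0$. With Step 1, this proves (i).

The functions $u$ and $\vartheta$ have zero mean. If $\lambda_0<\nu$, then $\lambda_0<\kappa$ as well, and
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\|u\|_{\dot H^s}^2+(\nu-\lambda_0)\|u\|_{\dot H^{s+1}}^2&\lesssim\|u\|_\WA^2\|u\|_{\dot H^s}^2,\\
\tfrac{\mathrm d}{\mathrm dt}\|\vartheta\|_{\dot H^s}^2+(\kappa-\lambda_0)\|\vartheta\|_{\dot H^{s+1}}^2&\lesssim\|u\|_{\dot H^s}^2\|\vartheta\|_{\dot H^s}^2.
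\end{align*}
Under the assumptions of (ii), these inequalities show that $u$, and then $\vartheta$, decay exponentially in $H^s$. So does the mean $e^{-\lambda_0t}\bar\theta_0$. Thus $\bm h\in L^2(\R_+;\WA)$, and \eqref{eq:ac} shows that $a$ decays as well. This proves (ii).

Finally, if $d=2$, the vorticity $\omega=\operatorname{curl}u$ satisfies
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\omega\|_{L^2}^2+\nu\|\nabla\omega\|_{L^2}^2=\lambda_0\|\omega\|_{L^2}^2,\qquad\|u\|_\WA\lesssim\|\nabla\omega\|_{L^2}.
\]
So $\int\|u\|_\WA^2\dd t$ is finite on bounded intervals, and on $\R_+$ if $\lambda_0<\nu$. For any $\lambda_0$ we have $\frac{\mathrm d}{\mathrm dt}\|u\|^2_{\dot H^s}\lesssim(\lambda_0+\|u\|_\WA^2)\|u\|_{\dot H^s}^2$, which rules out blow-up. This proves (iii).\qed

\end{document}
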